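\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}

\title{The distribution of min-max-plus parameters in simply generated trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Many extremal parameters of a rooted tree, among them the height, the Horton--Strahler number and the maximum protection number, are computed from the leaves upwards by taking minima, taking maxima and adding bounded integers. We determine the asymptotic distribution of every such parameter in simply generated trees. Unless the parameter is bounded, exactly five cases occur: order $n^{1/2}$ with a theta law; order $n^{1/4}$ with a law given by the Brownian snake; order $\log n$ with fluctuations described by a functional equation; order $\log n$ with a discrete double-exponential law; and order $\log\log n$ with concentration on a bounded number of values. The case and the leading constant can be read off from the recursion. The third case contains a continuum of different limit laws. The proofs rest on generating functions and on comparison arguments for monotone recursions.
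\end{abstract}

\maketitle

\section{Introduction}

\subsection{Simply generated trees}

A simply generated family \cite{MM} is specified by a nonnegative weight for each outdegree. A rooted ordered tree with $n$ vertices is drawn with probability proportional to the product of the weights of its vertices. Plane trees, binary trees and labelled trees all arise in this way. Under the customary analytic assumption, made for instance in \cite{HSW}, the weights can be normalised to a probability distribution with mean $1$ and an exponential moment; see \cite{Ja}. We start from this normalisation and require fewer moments. We also allow several kinds of vertices with the same outdegree, so that random expression trees are included.

Fix a countable set of \emph{symbols}. Each symbol $s$ has a probability $p_s>0$ and an outdegree $d_s\ge0$. The outdegree $\xi$ of a random symbol is always assumed to satisfy
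\[
\E\xi=1,\qquad 0<\sigma^2:=\operatorname{Var}\xi<\infty .
\]
Let $T$ be the Bienaym\'e--Galton--Watson tree whose vertices carry independent random symbols, and let $T_n$ be $T$ conditioned on having $|T|=n$ vertices. Limits in $n$ are taken along $n\equiv1\pmod D$, where $D$ is the greatest common divisor of the outdegrees.

\subsection{Min-max-plus parameters in trees}

\begin{definition*}[Min-max-plus parameter]
Let $L$ be a positive integer. A \emph{rule} assigns to each symbol $s$ an expression $f_s(x_1,\dots,x_{d_s})$, built by finitely many minima and maxima from terms $x_i+a$ and constants $a$, where all $a$ are integers with $|a|\le L$. The \emph{value} of a vertex with symbol $s$ is $f_s$ evaluated at the values of its children. We write $\varphi(T)$ for the value of the root, $X(T)$ for the largest value of any vertex, and $X_n=X(T_n)$.
\end{definition*}

Here are some examples. Leaves have value $0$, the values of the $d$ children are ordered as $x_{(1)}\ge\dots\ge x_{(d)}$, and terms that refer to missing children are omitted. The last two columns are explained in Section~\ref{sec:results}.

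\begin{center}
\begin{tabular}{llll}
Parameter & Expression & $J$ & Case\\ \hline
height & $x_{(1)}+1$ & $1$ & I\\
reflected walk on a full binary tree & $\max(0,x_1-1,x_2+1)$ & $\pm1$ & II\\
Horton--Strahler number & $\max(x_{(1)},x_{(2)}+1)$ & $0$ & III\\
rigid Horton--Strahler number & $\max(x_{(1)},x_{(\max(d,2))}+1)$ & $0$ & III or V\\
$r$-ary register function, $r\ge3$ & $\max(x_{(1)},x_{(r)}+1)$ & $0$ & V\\
maximum protection number & $x_{(d)}+1$ & $1$ or $-\infty$ & IV or V
\end{tabular}
\end{center}

These parameters have been studied separately. The height has order $\sqrt n$ and a theta limit law \cite{RS,FO,Al}. Rules that use only maxima describe branching random walks. Centred walks on conditioned trees converge to the Brownian snake \cite{CS,JM}, and their maximum on unconditioned trees is treated in \cite{LS,Le}.

The mean Horton--Strahler number of binary trees was found by Flajolet, Raoult and Vuillemin \cite{FRV} and by Kemp \cite{Ke}. Drmota and Prodinger \cite{DP} proved concentration for a variant on trees with bounded degrees. Brandenberger, Devroye and Reddad \cite{BDR} obtained first-order asymptotics for general offspring laws, also for the rigid number and the $r$-ary register function. Khanfir \cite{Kh} described the fluctuations for one particular offspring law of each stable index.

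For the maximum protection number, Devroye, Goh and Zhao \cite{DGZ} found the orders $\log n$ and $\log\log n$, according to whether outdegree $1$ is allowed. Heuberger, Selkirk and Wagner \cite{HSW}, building on \cite{PW}, proved a discrete double-exponential law in the first situation and two-point concentration in the second. Kortchemski and Vetter \cite{KV} extended this to stable domains of attraction and also treated largest complete $r$-ary subtrees; see \cite{CD} for earlier work on the latter.

General recursions on conditioned trees were considered by Broutin, Devroye and Fraiman \cite{BDF}, for values in a finite set. Recursions of max type are surveyed in \cite{AB}. We are not aware of an earlier result that lists the possible behaviours of min-max-plus parameters. Our aim is to give this list, with the limit law in each case.

\subsection{Statement of results}\label{sec:results}

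Write $f_s$ as a maximum of minima. A minimum that contains a constant is at most $L$. The others have the form $\min_{i\in I}(x_i+a_i)$, and we call them the \emph{clauses} of $s$. A clause \emph{holds at level $k$} if $x_i+a_i\ge k$ for all $i\in I$. Thus, for $k>L$, we have $f_s\ge k$ if and only if some clause of $s$ holds at level $k$. A clause is \emph{rising} if all its shifts $a_i$ are positive.

Let $a_{s,i}$ be the largest shift of a clause of $s$ with $I=\{i\}$, and put $a_{s,i}=-\infty$ if there is no such clause. Since $\E\xi=1$, the formula
\[
\P(J=a)=m_a:=\sum_s p_s\,\#\{i: a_{s,i}=a\}
\]
defines a random variable $J$ with values in $\{-\infty,-L,\dots,L\}$. It describes how a single very large value changes when it is passed from child to parent.

If $X$ is bounded on the set of all trees, then $X_n$ equals its maximum with high probability (Lemma~\ref{lem:lower}). From now on, \emph{the rule is assumed to be unbounded}. Exactly one of the following cases then applies, where $\E J=-\infty$ if $m_{-\infty}>0$.
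\begin{enumerate}
\item[I.] $\E J>0$.
\item[II.] $\E J=0$ and $J\not\equiv0$.
\item[III.] $J\equiv0$, and some rising clause has exactly two variables.
\item[IV.] $\E J<0$ and $\P(J>0)>0$.
\item[V.] $J\le0$ almost surely, and III does not hold.
\end{enumerate}
In the first two cases, large values are built up along long paths. In the third, they grow when two comparable values meet. In the last two, they come from rare small subtrees.

Let $\mathbf e$ be the normalised Brownian excursion. Given $\mathbf e$, let $Z$ be the continuous centred Gaussian process on $[0,1]$ with $\operatorname{Cov}(Z_y,Z_{y'})=\min_{[y,y']}\mathbf e$ for $y\le y'$. This is the head of the Brownian snake.

\begin{theorem}\label{thm:poly}
In cases I and II, respectively,
\[
\frac{X_n}{n^{1/2}}\xrightarrow{d}\frac{2\,\E J}{\sigma}\max\mathbf e
\qquad\text{and}\qquad
\frac{X_n}{n^{1/4}}\xrightarrow{d}\Bigl(\frac{2\,\E J^2}{\sigma}\Bigr)^{1/2}\max|Z| .
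\]
\end{theorem}

So in these cases the clauses with several variables have no influence on the limit. In case III, those with two variables determine it. For a symbol $s$ and $i<i'$, let $\Lambda_{s,i,i'}$ be the set of all $(a,b)\in\{1,\dots,L\}^2$ such that $a\le a_i$ and $b\le a_{i'}$ for some clause of $s$ with $I=\{i,i'\}$. With $z_0=0$, define the quadratic form
\begin{equation}\label{eq:B}
B(z_1,\dots,z_L)=\frac2{\sigma^2}\sum_s p_s\sum_{i<i'}\ \sum_{(a,b)\in\Lambda_{s,i,i'}}(z_a-z_{a-1})(z_b-z_{b-1}).
\end{equation}
Let $\mathcal A$ be the set of coordinates of the maximal elements of the sets $\Lambda_{s,i,i'}$, and let $g=\gcd\mathcal A$. Let $\lambda>1$ be the unique solution of $B(\lambda-1,\dots,\lambda^L-1)=1$. Finally, put $Q_k=\P(X(T)\ge k)$.

\begin{theorem}\label{thm:self}
In case III, there is a unique function $H\colon(0,\infty)\to(0,\infty)$ with $H(\lambda^gt)\le H(t)$, $\lim_{t\to0}tH(t)=1$ and
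\begin{equation}\label{eq:H}
H(t)+H(t)^2=B\bigl(H(t/\lambda)-H(t),\dots,H(t/\lambda^L)-H(t)\bigr).
\end{equation}
The relation $\int_0^\infty e^{-\zeta y}y^{-3/2}F(\sqrt y)\,dy=4\sqrt{\pi\zeta}\,H(\sqrt{2\zeta})$ for $\zeta>0$ determines a continuous function $F$ with $F(0+)=0$ and $F(\infty)=1$, and
\[
\sup_{k\ge1}\bigl|\P(X_n\ge k)-F(\sigma Q_k\sqrt n/2)\bigr|\to0 .
\]
Moreover, $Q_{k+g}/Q_k\to\lambda^{-g}$, so that $X_n/\log n\to1/(2\log\lambda)$ in probability. If $\E\xi^2\log(1+\xi)<\infty$, then $Q_k\sim\kappa_k\lambda^{-k}$ for a positive sequence $\kappa_k$ of period $g$.
\end{theorem}

For the rigid Horton--Strahler number with $\P(\xi=2)>0$, we have $B(z)=bz_1^2$ with $b=2\P(\xi=2)/\sigma^2$, and $\lambda=1+b^{-1/2}$. Different values of $b$ give different limit laws, even after rescaling (Remark~\ref{rem:continuum}).

\begin{theorem}\label{thm:exp}
In case IV, assume $\E\xi^3<\infty$. Let $\theta>0$ solve $\sum_{a\in\Z}m_ae^{\theta a}=1$, and let $g=\gcd\{a\in\Z:m_a>0\}$. There is a positive sequence $\kappa_k$ of period $g$ such that
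\[
\sup_{k\ge1}\bigl|\P(X_n<k)-\exp(-\kappa_kne^{-\theta k})\bigr|\to0 .
\]
\end{theorem}

In case V, put $\nu=2$ if $J\equiv0$ and $\nu=1$ otherwise. Every rising clause then has at least $\nu+1$ variables, so the equation $\sum_{i\in I}\beta^{-a_i}=\nu$ has a root $\beta>1$. Let $\beta$ be the smallest of these roots over all rising clauses. A tree is called \emph{$k$-minimal} if its root is the only vertex with value at least $k$. Let $\pi_k$ be the probability that $T$ is $k$-minimal.

\begin{theorem}\label{thm:double}
In case V, assume that all moments of $\xi$ are finite. Then $\log(1/\pi_k)=\Theta(\beta^k)$ and
\[
\sup_{k\ge1}\bigl|\P(X_n<k)-\exp(-n\pi_k)\bigr|\to0 .
\]
There are integers $h_n=\log_\beta\log n+O(1)$ such that $\P(h_n\le X_n\le h_n+L)\to1$.
\end{theorem}

\begin{corollary}\label{cor:mean}
In Theorem~\ref{thm:poly}, the means converge as well. In Theorems~\ref{thm:self}--\ref{thm:double}, let $F_{n,k}$ be the stated approximation to $\P(X_n\ge k)$. Then $\E X_n=\sum_{k\ge1}F_{n,k}+o(1)$.
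\end{corollary}

For the maximum protection number, Theorem~\ref{thm:exp} applies with $e^{-\theta}=\P(\xi=1)$ if this probability is positive. Otherwise Theorem~\ref{thm:double} applies, with $L=1$ and $\beta$ equal to the least positive outdegree. This is the dichotomy of \cite{HSW}. Other rules give other constants: on full binary trees, $\max(\min(x_1+1,x_2+2),\min(x_1+2,x_2+1))$ leads to $\beta=(1+\sqrt5)/2$. For the particular rules that they treat, \cite{HSW} give more explicit constants, and \cite{KV,Kh} allow infinite variance, which we do not.

Instead of locating singularities, we work in the closed unit disc and use the monotonicity of the rule. Several techniques are borrowed. Cyclic shifts are used as in \cite{BDR,KV}, and the coefficient norm below belongs to the circle of ideas of \cite{CNW}. Section~\ref{sec:poly} uses the test function method of \cite{MP} and a limiting differential equation of the kind that appears in \cite{LS}. Section~\ref{sec:self} follows the pattern of nonlinear Perron--Frobenius theory \cite{LN}.

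\section{Preliminaries}

Throughout, $c$ and $C$ denote positive constants that may depend on the symbols and the rule and may change from line to line. The notation $\asymp$ means equality up to such constants. Sums over $a$ run over $\{-L,\dots,L\}$ unless stated otherwise. The \emph{branches} of a tree are the subtrees rooted at the children of the root.

\subsection{Basic facts about simply generated trees}

Let $\Phi(y)=\E y^\xi$ and $Y(x)=\E x^{|T|}$, so that $Y=x\Phi(Y)$. Let $S_m$ be a sum of $m$ independent copies of $\xi-1$. The cycle lemma and the local limit theorem (see \cite{Ja}) give
\begin{equation}\label{eq:llt}
[x^m]Y^r=\frac rm\P(S_m=-r),\qquad \sup_j\P(S_m=j)\le\frac C{\sqrt{m+1}},\qquad \P(S_m=j)\sim\frac D{\sigma\sqrt{2\pi m}},
\end{equation}
the last for fixed $j$ and $m\equiv-j\pmod D$. In particular, $y_n:=\P(|T|=n)\sim D(2\pi\sigma^2)^{-1/2}n^{-3/2}$.

Put $\delta(x)=1-x\Phi'(Y(x))$. Since $\Phi(y)-y\sim\sigma^2(1-y)^2/2$, we have
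\begin{equation}\label{eq:delta}
1-Y(x)\sim\sqrt{2(1-x)}/\sigma,\qquad\delta(x)\sim\sigma\sqrt{2(1-x)}
\end{equation}
as $x\to1$ in the closed unit disc. Moreover, $|Y(e^{i\alpha})|<1$ for $0<|\alpha|\le\pi/D$, and $1-\Phi'(y)\ge c(1-y)$ on $[0,1]$. Hence
\begin{equation}\label{eq:gap}
1-\Phi'(|Y(e^{i\alpha})|)\ge c\sqrt{|\alpha|}\qquad(|\alpha|\le\pi/D).
\end{equation}

For power series with nonnegative coefficients, we write $\preceq$ for coefficientwise comparison and set $\|A\|=\sup_{m\ge1}m^{3/2}[x^m]A$. Among $r$ integers with sum $m$, one is at least $m/r$. Therefore
\begin{equation}\label{eq:product}
\|A_1\cdots A_r\|\le r^{3/2}\sum_i\|A_i\|\prod_{j\ne i}A_j(1).
\end{equation}
It follows that $\|1/(1-A)\|<\infty$ if $\|A\|<\infty$ and $A(1)<1$. By \eqref{eq:llt}, $\|Y^r\|\le Cr$. So $\|x\Phi^{(r)}(Y)\|<\infty$ if $\E\xi^{r+1}<\infty$.

\subsection{Two general distributional results}

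We use the generating functions
\[
U_k(x)=\E[x^{|T|};\varphi(T)\ge k],\quad V_k(x)=\E[x^{|T|};X(T)\ge k],\quad M_k(x)=\E[x^{|T|};T\text{ is $k$-minimal}],
\]
and write $q_k=U_k(1)$. Note that $M_k\preceq U_k\preceq V_k\preceq Y$. The numbers $\pi_k\le q_k\le Q_k$ are positive and tend to $0$. All branches of $T$ have $X<k$ if and only if $X(T)<k$ or $T$ is $k$-minimal. Thus
\begin{equation}\label{eq:piQ}
\pi_k=\Phi(1-Q_k)-(1-Q_k)\sim\sigma^2Q_k^2/2 ,
\end{equation}
and $\pi_k$ is nonincreasing.

\begin{lemma}\label{lem:lower}
For every rule, bounded or not, $\P(X_n<k)\le C(Q_k\sqrt n)^{-1/2}$ whenever $Q_k>0$.
\end{lemma}

\begin{proof}
Encode $T_n$ by its symbols in preorder and rotate this word uniformly at random. By the cycle lemma, the result consists of $n$ independent symbols conditioned on $S_n=-1$. No code of a tree is a proper prefix of another, so any factor that codes a tree codes the fringe subtree at its first vertex. By \eqref{eq:llt}, the law of the first $\lfloor n/2\rfloor$ symbols has bounded density with respect to the law of independent symbols. Independent symbols code a sequence of independent copies of $T$. Hence, for every $r\ge1$,
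\[
\P(X_n<k)\le C\Bigl((1-Q_k)^r+\sum_{m>n/2}[x^m]Y^r\Bigr)\le C\bigl(e^{-rQ_k}+rn^{-1/2}\bigr).
\]
Take $r=\lceil(\sqrt n/Q_k)^{1/2}\rceil$.
\end{proof}

Our first general result applies when $k$-minimal trees are small.

\begin{proposition}\label{prop:poisson}
We always have $\P(X_n\ge k)\le C(n\pi_k+\sqrt n\,\|M_k\|)$. If $\|M_k\|=o(Q_k)$ as $k\to\infty$, then $\sup_{k\ge1}|\P(X_n<k)-e^{-n\pi_k}|\to0$.
\end{proposition}

\begin{proof}
Let $N$ count the $k$-minimal fringe subtrees of $T_n$. They are disjoint, and $X_n<k$ if and only if $N=0$. Replace $r$ of them by labelled leaves and apply the cycle lemma to the remaining tree. With $(\cdot)_r$ denoting falling factorials, this gives
\begin{equation}\label{eq:moments}
\E(N)_r=y_n^{-1}\sum_m\,(n-m+r-1)_{r-1}\,\P(S_{n-m}=r-1)\,[x^m]M_k^r .
\end{equation}
The same formula holds if the sizes of the subtrees are restricted in both $N$ and $M_k$. For $r=1$, the terms with $m\le n/2$ are at most $Cn[x^m]M_k$. The other terms sum to at most $C\|M_k\|\sum_{m\le n}(n-m+1)^{-1/2}\le C\sqrt n\,\|M_k\|$. This proves the first statement.

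For the second, it suffices to consider sequences $k=k_n$ with $n\pi_k\to z\in[0,\infty]$. By \eqref{eq:piQ}, the first statement covers $z=0$ and Lemma~\ref{lem:lower} covers $z=\infty$. Otherwise $\|M_k\|=o(n^{-1/2})$, so there is a sequence $\ell_n=o(n)$ with
\[
n\sum_{m>\ell_n}[x^m]M_k\le Cn\|M_k\|\ell_n^{-1/2}\to0.
\]
The expected number of $k$-minimal fringe subtrees larger than $\ell_n$ then tends to $0$. By \eqref{eq:llt} and \eqref{eq:moments}, the $r$th factorial moment of the number of the remaining ones tends to $z^r$. So $N$ converges to a Poisson variable with mean $z$.
\end{proof}

The second result applies when $k$-minimal trees are comparable in size to the whole tree.

\begin{proposition}\label{prop:scaling}
Let $\omega_k\asymp Q_k$ for $k\ge1$, and suppose that there is a function $G$ with the following properties.
\begin{enumerate}
\item[(a)] If $k\to\infty$ and $x\uparrow1$ with $\delta(x)/\omega_k\to t\in(0,\infty)$, then $\sigma^2V_k(x)/(2\omega_k)\to G(t)$.
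\item[(b)] For large $k$ and $0<|\alpha|\le\pi/D$, we have $|V_k(e^{i\alpha})|\le C\omega_k\min\bigl(1,(\omega_k^2/|\alpha|)^{3/2}\bigr)$.
\end{enumerate}
Then there is a continuous function $F$ with $F(0+)=0$ and $F(\infty)=1$, determined by
\[
\int_0^\infty e^{-\zeta y}y^{-3/2}F(\sqrt y)\,dy=2\sqrt{2\pi}\,G(\sqrt{2\zeta})\qquad(\zeta>0),
\]
such that $\sup_{k\ge1}|\P(X_n\ge k)-F(\omega_k\sqrt n/\sigma)|\to0$. Moreover, $\P(X_n\ge k)\le C(\omega_k\sqrt n)^3$.
\end{proposition}

\begin{proof}
Fourier inversion gives
\begin{equation}\label{eq:inversion}
y_n\P(X_n\ge k)=\frac D{2\pi}\int_{-\pi/D}^{\pi/D}V_k(e^{i\alpha})e^{-in\alpha}\,d\alpha ,
\end{equation}
so the last assertion follows from (b).

Now let $n,k\to\infty$ with $\omega_k\sqrt n/\sigma\to z\in(0,\infty)$. Every $z$ arises in this way. Consider the measure with mass $\sigma\sqrt n\,[x^m]V_k$ at each point $m/n$. Its total mass is bounded, and its mass on $[K,\infty)$ is $O(K^{-1/2})$ because $V_k\preceq Y$. By (a) and \eqref{eq:delta}, its Laplace transform tends to $2zG(\sqrt{2\zeta}/z)$. So these measures converge weakly, and their Fourier transforms converge pointwise. By (b), the Fourier transforms, restricted to $[-n\pi/D,n\pi/D]$, have an integrable majorant. Hence the limit measure has a continuous density $f_z$, and \eqref{eq:inversion} yields $\P(X_n\ge k)\to\sqrt{2\pi}f_z(1)$.

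Comparing Laplace transforms shows that $f_z(y)=z^3f_1(z^2y)$. So the limit is $F(z):=\sqrt{2\pi}z^3f_1(z^2)$, which satisfies the stated relation. The upper bound just proved and Lemma~\ref{lem:lower} pass to the limit and give $F(0+)=0$ and $F(\infty)=1$. They also cover sequences with $z=0$ or $z=\infty$, which proves uniformity.
\end{proof}

\subsection{A system of functional equations}

Define
\[
m_a(x)=x\sum_sp_s\,\#\{i:a_{s,i}=a\}\,Y(x)^{d_s-1}\preceq x\Phi'(Y(x)),
\]
so that $m_a(1)=m_a$. For the rest of this subsection, assume that $J>-\infty$ almost surely, as in cases I--III. Then $\sum_am_a(x)=1-\delta(x)$.

Fix $k>L$. Let $\psi(T)=\varphi(T)$ if $X(T)<k$, and $\psi(T)=\infty$ otherwise. Put
\[
W_j(x)=\E[x^{|T|};\psi(T)\ge j].
\]
Then $W_j=V_k$ for $j\ge k$, and $|W_j(x)|\le Q_j$ for $j\le k$ and $|x|\le1$. Every variable occurs in a one-variable clause. So for $L<j\le k$, we have $\psi(T)\ge j$ if and only if a clause of the root holds at level $j$ when the values $\psi_1,\dots,\psi_d$ of $\psi$ on the branches are substituted. We separate the linear part of this recursion by writing
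\begin{equation}\label{eq:system}
W_j=\sum_am_a(x)W_{j-a}+R_j\qquad(L<j\le k).
\end{equation}
Let $\varepsilon(y)=\E[\xi^2\min(1,\xi y)]$, which tends to $0$ as $y\to0$.

\begin{lemma}\label{lem:remainder}
For $|x|\le1$,
\begin{equation}\label{eq:Rcomplex}
|R_j|\le CQ_{j-L}\max_{|i-j|\le L}|W_i| .
\end{equation}
For $0<x\le1$, with $E_j=W_{j-L}^2\,\varepsilon(1-Y+W_{j-L})$,
\begin{equation}\label{eq:Rreal}
R_j=-\tfrac12\sigma^2W_j^2+O(W_{j-L}^2-W_{j+L}^2)+O(E_j).
\end{equation}
If in addition $J\equiv0$, then
\begin{equation}\label{eq:Rself}
R_k=\tfrac12\sigma^2\bigl(B(W_{k-1}-W_k,\dots,W_{k-L}-W_k)-W_k^2\bigr)+O(E_k).
\end{equation}
\end{lemma}

\begin{proof}
We have $R_j=\E[x^{|T|}\Delta]$, where $\Delta=\mathbf 1\{\psi(T)\ge j\}-\#\{i:\psi_i+a_{s,i}\ge j\}$ and $s$ is the symbol of the root. Call a branch \emph{high} if $\psi_i\ge j-L$, and let $N$ be the number of high branches. Given $s$, the variable $\Delta$ depends only on the high branches, and on each of them only through $\min(\psi_i,j+L)$. Moreover, $|\Delta|\le\max(N-1,0)$.

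Fix $s$, the position of the first high branch, and all the other branches. Summing over the first high branch gives a linear combination of $W_{j-L},\dots,W_{j+L}$ with coefficients $O(N-1)$. The expected number of other high branches is at most $(d_s-1)Q_{j-L}$. Since $\sum_sp_sd_s(d_s-1)=\sigma^2$, we obtain \eqref{eq:Rcomplex}.

Now let $x$ be real and write $W=W_{j-L}$. Trees with $N\ge3$ contribute at most $\sum_sp_sd_s^2W^2\min(1,d_sW)\le E_j$ in absolute value. If $N=2$, then the root and the branches that are not high contribute the factor
\[
x(Y-W)^{d_s-2}=1-O\bigl(\min(1,d_s(1-Y+W))\bigr).
\]
So, up to $O(E_j)$, $R_j$ is the sum over $s$ and $i<i'$ of $p_s$ times the weighted sum of $\Delta$ over the values of two high branches in positions $i,i'$. Note that $\sum_sp_s\binom{d_s}2=\sigma^2/2$.

If both values are at least $j+L$, then $\Delta=-1$. The other pairs of values have total weight $W_{j-L}^2-W_{j+L}^2$. This proves \eqref{eq:Rreal}. If $J\equiv0$ and $j=k$, then $\Delta=-1$ when both values are infinite and $\Delta=0$ when exactly one is. For finite values $k-a$ and $k-b$, $\Delta$ is the indicator of $(a,b)\in\Lambda_{s,i,i'}$. This proves \eqref{eq:Rself}.
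\end{proof}

\section{The polynomial cases: I and II}\label{sec:poly}

\subsection{Analysis of the functional equations}

Put $\gamma=1$ in case I and $\gamma=2$ in case II, and let $\omega_k=\E J^\gamma/(\gamma k^\gamma)$. In both cases $m_a>0$ for some $a\ge1$. For real $x$, write $w_j=W_j(x)$ and $(Pw)_j=\sum_am_aw_{j-a}$. The sequence $w_j$ is positive and nonincreasing. The numbers $m_a-m_a(x)$ are nonnegative and have sum $\delta$. So \eqref{eq:system} and \eqref{eq:Rreal} give
\begin{equation}\label{eq:real}
(Pw)_j-w_j=\delta w_j+\tfrac12\sigma^2w_j^2+O\bigl((\delta+w_{j-L})(w_{j-L}-w_{j+L})\bigr)+o(w_{j-L}^2),
\end{equation}
where the last term refers to $j\to\infty$ and $x\to1$, uniformly in $k\ge j$. The first error term contains the interaction of comparable values. It need not be small for an individual $j$, but it telescopes.

\begin{lemma}\label{lem:upper}
We have $Q_k\le Ck^{-\gamma}$.
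\end{lemma}

\begin{proof}
Take $x=1$ and $k$ large. Let $b_j=\max\bigl(0,(j/k-\frac14)(\frac34-j/k)\bigr)$, $\chi_j=b_j^8$ and $\Sigma=\sum_j\chi_jw_j^2$. Multiply \eqref{eq:real} by $\chi_j$, sum over $j$, and shift the indices. Only $O(k)$ indices contribute. By Taylor's formula, $|\sum_am_a\chi_{j+a}-\chi_j|\le Ck^{-\gamma}(b_j+1/k)^6$. So the left side is
\[
\sum_jw_j\Bigl(\sum_am_a\chi_{j+a}-\chi_j\Bigr)\le Ck^{-\gamma}\sum_jw_jb_j^4+Ck^{-5-\gamma}\le Ck^{-\gamma}\sqrt{k\Sigma}+Ck^{-5-\gamma}.
\]
The right side is at least
\[
\sum_jw_j^2\Bigl(\tfrac12\sigma^2\chi_j-C(\chi_{j+L}-\chi_{j-L})-o(1)\chi_{j+L}\Bigr).
\]
For every $\eta>0$, we have $|\chi_{j\pm L}-\chi_j|\le Ck^{-1}(b_j+1/k)^7\le\eta\chi_j+C_\eta k^{-8}$. So the right side is at least $\sigma^2\Sigma/4-Ck^{-7}$. It follows that $\Sigma\le Ck^{1-2\gamma}$. On the other hand, $\Sigma\ge ckw_k^2=ckQ_k^2$.
\end{proof}

\begin{lemma}\label{lem:harnack}
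Let $L<i\le k$, and suppose that $\eta:=\delta+w_{i-L}$ is less than a sufficiently small constant. Then, for $i\le j\le k$,
\[
w_j\ge cw_{j-1}\qquad\text{and}\qquad w_j\ge w_i\exp\bigl(-C\eta^{1/\gamma}(j-i+L)\bigr).
\]
\end{lemma}

\begin{proof}
Count only trees with exactly one high branch. This replaces $Y$ by $Y-w_{j-L}$ in the definition of $m_a(x)$. The resulting coefficients fall short of the $m_a$ by a total of $1-x\Phi'(Y-w_{j-L})\le\delta+\sigma^2w_{j-L}$. Hence $w_j\ge(1-C_0\eta)(Pw)_j$ for a constant $C_0$. The first inequality follows, since $m_a>0$ for some $a\ge1$.

As $\E e^{\vartheta J}\ge1+c\vartheta^\gamma$ for $0\le\vartheta\le1$, we can choose $\vartheta=C\eta^{1/\gamma}$ with $(1-C_0\eta)\E e^{\vartheta J}\ge1$. Let $h_j=w_ie^{-\vartheta(j-i+L)}$, and let $\kappa$ be the minimum of $w_j/h_j$ over $j\ge i-L$. If $\kappa<1$, then the smallest minimiser $j$ lies in $(i,k]$. Again using a positive $a$ with $m_a>0$, we get
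\[
w_j\ge(1-C_0\eta)(Pw)_j>\kappa(1-C_0\eta)(Ph)_j\ge\kappa h_j,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:ode}
Let $k\to\infty$ and $x\to1$ in $(0,1]$ with $\delta/\omega_k\to t\in[0,\infty)$. Then $\sigma^2V_k(x)/(2\omega_k)$ converges to a positive limit $G_\gamma(t)$ that depends only on $\gamma$ and $t$. For $t>0$, we have $G_1(t)=t/(e^t-1)$.
\end{lemma}

\begin{proof}
Let $u_k(y)=\sigma^2w_{\lfloor yk\rfloor}/(2\omega_k)$ for $0<y\le1$. By the two previous lemmas, these functions are bounded and asymptotically equicontinuous on every interval $[y_0,1]$ with $y_0>0$. Let $u$ be a subsequential limit. We show that it is unique.

First we prove that $u(0+)=\infty$. Fix a large number $b$, and let $j_*$ be the last index with $w_{j_*}\ge bk^{-\gamma}$. Then $j_*\le k/2$ by Lemma~\ref{lem:upper}. Also $j_*\to\infty$, since $\liminf w_j\ge q_j>0$ for fixed $j$. Put $i=j_*+L+1$. The first inequality of Lemma~\ref{lem:harnack}, applied $L+1$ times, gives $w_i\ge cbk^{-\gamma}$ with $c$ independent of $b$. Moreover, $\delta+w_{i-L}\le2bk^{-\gamma}$. The second inequality and monotonicity now give $u(y)\ge cb\exp(-Cb^{1/\gamma}y)$. Let $y\to0$ and then $b\to\infty$.

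Next, let $\chi$ be smooth with compact support in $(0,1)$. Multiply \eqref{eq:real} by $\sigma^2\chi(j/k)/(2k\omega_k^2)$ and sum over $j$. The telescoping error contributes $O(1/k)$ and the other error contributes $o(1)$. Since $\sum_am_a\chi((j+a)/k)-\chi(j/k)=\omega_k(\chi^{(\gamma)}(j/k)+o(1))$, we obtain $\int u\chi^{(\gamma)}=\int(tu+u^2)\chi$. Thus
\begin{equation}\label{eq:ode}
(-1)^\gamma u^{(\gamma)}=tu+u^2 .
\end{equation}
For $\gamma=1$, the only solution with $u(0+)=\infty$ is $t/(e^{ty}-1)$, read as $1/y$ if $t=0$.

For $\gamma=2$ we need a boundary condition at $1$. Let $\tilde w_j=w_j-w_k$, which is nonnegative and vanishes for $j\ge k$. For $k-L\le j\le k$, equation \eqref{eq:real} gives $c\tilde w_{j-1}\le(P\tilde w)_j\le\tilde w_j+Ck^{-4}$. Hence $\tilde w_{k-L}=O(k^{-4})$. Now repeat the summation over $j\le k$, with $\tilde w$ on the left side, for a smooth $\chi$ that vanishes near $(-\infty,0]$ and equals $1$ near $[1,\infty)$. Extending the sum on the left to all $j$ changes it by $O(k^3\tilde w_{k-L})=o(1)$. We obtain $\int_0^1(u-u(1))\chi''=\int_0^1u''\chi$, that is, $u'(1)=0$.

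Therefore $u(1)>0$, as otherwise $u\equiv0$. Integrating \eqref{eq:ode} and using $u(0+)=\infty$ yields
\[
\int_1^\infty\frac{dr}{\sqrt{t(r^2-1)+\frac23u(1)(r^3-1)}}=1 .
\]
The integral is strictly decreasing in $u(1)$, so $u(1)$ is determined by $t$. In both cases, $G_\gamma(t)=u(1)$ is the required limit.
\end{proof}

\begin{lemma}\label{lem:fourier}
Condition (b) of Proposition~\ref{prop:scaling} holds.
\end{lemma}

\begin{proof}
Let $x=e^{i\alpha}$. We have $|m_a(x)|\le m_a$, and \eqref{eq:gap} gives $\sum_a|m_a(x)|\le1-\eta$ with $\eta=c\sqrt{|\alpha|}$. If $\eta\le C_1k^{-\gamma}$, where $C_1$ is a large constant, then the bound $|V_k|\le Q_k$ suffices. Otherwise put $\vartheta=c_1\eta^{1/\gamma}\le1/L$ with a small constant $c_1$, and let $h_j=\cosh(\vartheta(k-j))$. Then $(Ph)_j\le(1+C\vartheta^\gamma)h_j$, and $h_i/h_j\in[1/e,e]$ for $|i-j|\le L$.

Let $\kappa$ be the maximum of $|W_j|/h_j$ over $j\ge k/2-L$. It is attained at some $j\le k$, and we may assume $\kappa>0$. If $j>k/2$, then \eqref{eq:system}, \eqref{eq:Rcomplex} and Lemma~\ref{lem:upper} give
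\[
\kappa h_j=|W_j|\le\kappa h_j\bigl(1+C\vartheta^\gamma-\eta/e+Ck^{-\gamma}\bigr)<\kappa h_j ,
\]
by the choice of $c_1$ and $C_1$. So $j\le k/2$, and
\[
|V_k|\le\kappa\le\frac{Ck^{-\gamma}}{\cosh(\vartheta k/2)}\le C\omega_k\exp\Bigl(-c\bigl(\sqrt{|\alpha|}/\omega_k\bigr)^{1/\gamma}\Bigr).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}

Lemma~\ref{lem:ode} with $x=1$ gives $Q_k\asymp\omega_k$, so Proposition~\ref{prop:scaling} applies. For $y>0$, it shows that
\[
\P(X_n\ge yn^{1/(2\gamma)})\to F_\gamma\Bigl(\frac{\E J^\gamma}{\gamma\sigma y^\gamma}\Bigr),
\]
where the continuous function $F_\gamma$ depends only on $\gamma$. To identify it, one example in each case is enough. We use plane trees, for which $\sigma^2=2$.

In case I, take the height. Divided by $\sqrt n$, it converges in distribution to $(2/\sigma)\max\mathbf e$ \cite{Al}. Hence $F_1(z)=\P(2z\max\mathbf e\ge1)$.

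In case II, put independent uniform signs $\pm1$ on the edges, and let $\ell_v$ be the sum of the signs on the path from the root to $v$. By \cite{JM}, $n^{-1/4}\max_v|\ell_v|$ converges in distribution to $(2/\sigma)^{1/2}\max|Z|$. Record the signs $\epsilon_i$ of the outgoing edges in the symbol of a vertex, and use the rule $\max(0,x_1+\epsilon_1,\dots,x_d+\epsilon_d)$. Then $J=\pm1$, and $X_n$ is the maximum over $v$ of $\ell_v-\min_{v'}\ell_{v'}$, where $v'$ runs over the path from the root to $v$. These differences form a tree-indexed Markov chain with step $r\mapsto\max(r\pm1,0)$, started at $0$. So do the numbers $|\ell_v+\frac12|-\frac12$. Hence $X_n$ has the law of $\max_v|\ell_v+\frac12|-\frac12$, and $F_2(z)=\P(2\sqrt z\max|Z|\ge1)$. The theorem follows. \qed

\section{The self-similar case: III}\label{sec:self}

\subsection{Analysis of the functional equations}

Since $J\equiv0$, values greater than $L$ never decrease towards the root. So $V_k=U_k$ and $Q_k=q_k$ for $k>L$. By \eqref{eq:system} and \eqref{eq:Rself}, for $k>2L$ and $0<x\le1$,
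\begin{equation}\label{eq:selfrec}
\frac{2\delta}{\sigma^2}U_k+U_k^2=B\bigl((U_{k-a}-U_k)_a\bigr)+O\bigl(U_{k-L}^2\,\varepsilon(1-Y+U_{k-L})\bigr).
\end{equation}

Suppose that $\Lambda_{s,i,i'}$ has the maximal elements $(a_1,b_1),\dots,(a_r,b_r)$, where $a_1<\dots<a_r$ and $b_1>\dots>b_r$. With $a_0=b_{r+1}=0$, the innermost sum in \eqref{eq:B} equals
\[
\sum_l(z_{a_l}-z_{a_{l-1}})z_{b_l}=\sum_lz_{a_l}(z_{b_l}-z_{b_{l+1}}).
\]
So $B$ depends only on the $z_a$ with $a\in\mathcal A$. Its partial derivatives in these variables are nonnegative on the convex cone of nonnegative nondecreasing vectors. They are positive at positive strictly increasing vectors. In particular, $B$ is monotone on this cone, and $\lambda$ is well defined.

We study positive nonincreasing sequences $(u_j)_{j\in g\Z}$ that satisfy
\begin{equation}\label{eq:limitrec}
tu_j+u_j^2=B\bigl((u_{j-a}-u_j)_{a\in\mathcal A}\bigr)\qquad(j\in g\Z),
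\end{equation}
and simply call them \emph{solutions}. For $t=0$, the sequence $\lambda^{-j}$ is a solution.

\begin{lemma}\label{lem:unique}
For $t=0$, every solution with $u_{j-g}\le Cu_j$ is a multiple of $\lambda^{-j}$. For $t>0$, there is at most one solution with $\lambda^ju_j\to1$ as $j\to-\infty$.
\end{lemma}

\begin{proof}
Let $u,v$ be solutions with $u_{j-a}\le\kappa v_{j-a}$ for some $j$ and all $a\in\mathcal A$, where $\kappa\ge1$ if $t>0$. We claim that
\begin{equation}\label{eq:compare}
u_j\le\kappa'v_j,\qquad\text{where }\kappa'-1=(\kappa-1)(1+t/v_j).
\end{equation}
Otherwise $u_{j-a}-u_j\le\kappa(v_{j-a}-v_j)$, and monotonicity of $B$ gives $t\kappa'v_j+\kappa'^2v_j^2<\kappa^2(tv_j+v_j^2)$. This implies $(\kappa'^2-\kappa^2)v_j<t\kappa(\kappa-1)$. But the left side is at least $2\kappa(\kappa'-\kappa)v_j=2t\kappa(\kappa-1)$, a contradiction.

Let $t>0$, and let $u,v$ both have the stated behaviour at $-\infty$. Put $\kappa_j=\sup_{i\le j}\max(1,u_i/v_i)$. Then $\kappa_j-1\le(\kappa_{j-g}-1)(1+t/v_j)$ by \eqref{eq:compare}. Since $\kappa_j\to1$ as $j\to-\infty$ and $\prod_{i\le j}(1+t/v_i)<\infty$, all $\kappa_j$ equal $1$. By symmetry, $u=v$.

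Let $t=0$. Denote by $A_j^+$ and $A_j^-$ the maximum and minimum of $\lambda^iu_i$ over the window $g\Z\cap[j-L,j)$. Comparing $u$ with $\lambda^{-j}$ in both directions shows that $A_j^+$ is nonincreasing and $A_j^-$ is nondecreasing. Their ratio is bounded, so they have positive finite limits $A^+$ and $A^-$ as $j\to-\infty$. Shift the sequence $\lambda^iu_i$ towards $-\infty$ and pass to a subsequential limit. This gives a solution $u'$ for which $\lambda^iu'_i$ has maximum $A^+$ and minimum $A^-$ in every window.

If $\lambda^ju'_j=A^+$, then $u'_{j-a}-u'_j\le A^+\lambda^{-j}(\lambda^a-1)$ for $a\in\mathcal A$, and $B$ takes the same value on the two sides. The vector on the right is strictly increasing, so the partial derivatives of $B$ are positive there. Hence the two vectors coincide, and $\lambda^{j-a}u'_{j-a}=A^+$ for all $a\in\mathcal A$. Sums of elements of $\mathcal A$ cover all large multiples of $g$, so $\lambda^iu'_i=A^+$ on an entire window. Thus $A^-=A^+$, and $\lambda^ju_j$ is constant.
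\end{proof}

\begin{lemma}\label{lem:ratio}
We have $Q_{k-1}\le CQ_k$ and $Q_{k+g}/Q_k\to\lambda^{-g}$. If $\E\xi^2\log(1+\xi)<\infty$, then $\lambda^kQ_k$ has a positive limit along each residue class modulo $g$.
\end{lemma}

\begin{proof}
Take a rising clause with two variables. Give the two corresponding children the value $k-1$, and let the other children be leaves. This shows that $\pi_k\ge c(Q_{k-1}-Q_k)^2$ for large $k$, so $Q_{k-1}\le CQ_k$ by \eqref{eq:piQ}. By \eqref{eq:selfrec} with $x=1$, every subsequential limit of $(Q_{k+j}/Q_k)_{j\in g\Z}$ is therefore a solution for $t=0$ with bounded ratios. It equals $\lambda^{-j}$ by Lemma~\ref{lem:unique}.

Now $Q_k$ decays geometrically, so the additional moment condition makes $\varepsilon_k:=\varepsilon(Q_{k-L})$ summable. Equation \eqref{eq:selfrec} reads $Q_k^2(1+O(\varepsilon_k))=B((Q_{k-a}-Q_k)_a)$. Let $A_k^\pm$ be the maximum and minimum of $\lambda^iQ_i$ over $k-L\le i<k$ with $i\equiv k\pmod g$. Monotonicity of $B$ gives, as in \eqref{eq:compare},
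\[
(1-C\varepsilon_k)A_k^-\le\lambda^kQ_k\le(1+C\varepsilon_k)A_k^+ .
\]
So along each residue class, $A_k^+$ converges and $A_k^-$ is bounded away from $0$. Their ratio tends to $1$ by the first part.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:self}}

We apply Proposition~\ref{prop:scaling} with $\omega_k=\sigma^2Q_k/2$. Let $\delta(x)/\omega_k\to t>0$, and let $u$ be a subsequential limit of $(U_{k+j}(x)/Q_k)_{j\in g\Z}$. By \eqref{eq:delta},
\[
0\le Q_{k+j}-U_{k+j}(x)\le1-Y(x)\sim tQ_k/2,
\]
so $\lambda^{-j}-t/2\le u_j\le\lambda^{-j}$. By \eqref{eq:selfrec}, $u$ satisfies \eqref{eq:limitrec}. It is positive for very negative $j$, and then for all $j$ by \eqref{eq:limitrec}. Lemma~\ref{lem:unique} determines $u$, which proves condition (a) with $G(t)=u_0\in[1-t/2,1]$.

Put $H(t)=G(t)/t$. For $j\in g\Z$, the sequence $(\lambda^ju_{i+j})_i$ is the normalised solution for the parameter $t\lambda^j$. Hence $u_j=tH(t\lambda^j)$, and $H$ has the stated properties. Conversely, any function with these properties defines a normalised solution by the same formula. So $H$ is unique.

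For condition (b), let $x=e^{i\alpha}$. Apply \eqref{eq:system} and \eqref{eq:Rcomplex} with $k=j$. Together with \eqref{eq:gap} and Lemma~\ref{lem:ratio}, they give
\[
|U_j|\le\frac{CQ_j}{\sqrt{|\alpha|}}\max_{j-L\le i\le j}|U_i|\qquad(j>2L).
\]
Three iterations yield $|U_k|\le CQ_k(Q_k/\sqrt{|\alpha|})^3$, and trivially $|U_k|\le Q_k$. Proposition~\ref{prop:scaling} and Lemma~\ref{lem:ratio} now give the theorem. \qed

\begin{remark}\label{rem:continuum}
Let $B(z)=bz_1^2$, so that $\lambda=1+b^{-1/2}$. Since $H(t)\le1/t$, equation \eqref{eq:H} gives $H(t)\asymp H(t/\lambda)^2$ for large $t$. As $tH(t)$ is nonincreasing, it follows that $\log(1/H(t))\asymp t^{\log2/\log\lambda}$. Hence the functions $F$ for different $b$ are not rescalings of each other. For $b=1$, as for the classical Horton--Strahler number, $H(t)=1/(e^t-1)$ and $F$ is the function $F_1$ of case I.
\end{remark}

\section{The exponential case: IV}

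\subsection{Asymptotics of the probabilities $\pi_k$}

The function $\vartheta\mapsto\sum_am_ae^{\vartheta a}$ is convex and tends to infinity. At $0$, it is either less than $1$, or equal to $1$ with negative derivative. So $\theta$ exists and is unique, the function is less than $1$ on $(0,\theta)$, and its derivative at $\theta$ is positive.

\begin{lemma}\label{lem:expbound}
For $0<\vartheta<\theta$, we have $q_k+\|U_k\|\le C_\vartheta e^{-\vartheta k}$.
\end{lemma}

\begin{proof}
If a clause with several variables holds at level $j>L$, then two children have values at least $j-L$. Hence
\[
U_j\preceq\sum_am_a(x)U_{j-a}+x\Phi''(Y)U_{j-L}^2 .
\]
Let $\Psi=\sum_{j\ge j_0}e^{\vartheta j}U_j$ for a large fixed $j_0$. Its coefficients are finite because $\varphi(T)\le L|T|$. Summing the inequality gives $\Psi\preceq A\cdot(\Psi+CY)$, where
\[
A=\sum_ae^{\vartheta a}m_a(x)+e^{\vartheta L}x\Phi''(Y)U_{j_0-L}.
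\]
Here $A(0)=0$ and $\|A\|<\infty$, and $A(1)<1$ if $j_0$ is large. So $\Psi\preceq CYA/(1-A)$, which has finite norm by \eqref{eq:product}.
\end{proof}

We use the lemma with $\vartheta=3\theta/4$. By \eqref{eq:piQ}, it also gives $Q_k\le Ce^{-3\theta k/8}$.

\begin{proposition}\label{prop:cramer}
We have $\pi_k\sim\kappa_ke^{-\theta k}$ for a positive sequence $\kappa_k$ of period $g$.
\end{proposition}

\begin{proof}
Let $\bar v_j$ be the probability that $\varphi(T)=j$ and all branches have $X<k$. Put $v_j=\bar v_j$ for $j<k$ and $v_j=0$ otherwise. Then $\pi_k=\sum_{j\ge k}\bar v_j$. Define
\[
e_j=\bar v_j-\sum_am_av_{j-a}.
\]
We have $|e_j|\le1$, and $e_j=0$ for $j\ge k+L$. For fixed $j$, $e_j$ converges as $k\to\infty$.

Let $j>L$. If the $i$th child is the only one with value at least $j-L$, then the root has value $j$ exactly when this child has value $j-a_{s,i}$. Trees with one such child therefore contribute $\sum_am_a'v_{j-a}$ to $\bar v_j$, where $0\le m_a-m_a'\le\sigma^2(Q_k+q_{j-L})$. Trees with several such children contribute at most $\sigma^2q_{j-L}^2$. With $\eta_j=C(Q_k+q_{j-L})$, we obtain
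\begin{equation}\label{eq:source}
|e_j|\le\eta_jq_{j-L},\qquad\bar v_j\ge(1-\eta_j)\sum_am_av_{j-a}.
\end{equation}
By Lemma~\ref{lem:expbound}, $\sum_{j>L}e^{\theta j}q_{j-L}^2<\infty$ and $Q_k\sum_{L<j<k+L}e^{\theta j}q_{j-L}\to0$. So the sequence $(e^{\theta j}e_j)_{j\in\Z}$ converges in $\ell^1$ as $k\to\infty$.

Let $h(\ell)$ be the probability that a random walk from $0$ with steps distributed as $J$ ever visits $[\ell,\infty)$. Then $h(\ell)=1$ for $\ell\le0$, and $h(\ell)=\sum_am_ah(\ell-a)$ for $\ell\ge1$. Therefore
\begin{equation}\label{eq:green}
\sum_jh(k-j)e_j=\sum_jh(k-j)\bar v_j-\sum_{j<k}h(k-j)v_j=\pi_k .
\end{equation}
Consider the tilted walk with step probabilities $m_ae^{\theta a}$, which has positive drift. By the usual change of measure, $e^{\theta\ell}h(\ell)$ is the expectation of $e^{-\theta O_\ell}$, where $O_\ell\ge0$ is the overshoot of the tilted walk over $\ell$. It is at most $1$. By the lattice renewal theorem for ladder heights, it converges as $\ell\to\infty$ along each residue class modulo $g$; this is the Cram\'er--Lundberg estimate \cite{As}. By \eqref{eq:green}, $e^{\theta k}\pi_k$ also converges along each residue class.

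It remains to show that the limits are positive. Choose a large $j_0$ with $\P(\varphi(T)=j_0)>0$, so that $v_{j_0}$ is bounded away from $0$ for large $k$. Start the tilted walk $(Z_i)$ at $j_0$, and let $\tau$ be its first visit to $[k,\infty)$. Iterating the second inequality in \eqref{eq:source} and changing the measure gives
\[
\pi_k\ge v_{j_0}e^{-\theta(k+L-j_0)}\,\E\Bigl[\prod_{i=1}^\tau(1-\eta_{Z_i});\ Z_1,\dots,Z_\tau>j_0\Bigr].
\]
The walk stays above its starting point forever with a probability $c_0>0$, and its expected number of visits to any point is bounded. So the expectation is at least
\[
c_0-C\sum_{j_0<j<k+L}\eta_j\ge c_0-CkQ_k-C\sum_{j>j_0}q_{j-L}.
\]
This exceeds $c_0/2$ if $j_0$ and then $k$ are large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exp}}

By Proposition~\ref{prop:cramer} and \eqref{eq:piQ}, $Q_k\asymp e^{-\theta k/2}$. Lemma~\ref{lem:expbound} gives $\|M_k\|\le\|U_k\|\le Ce^{-3\theta k/4}=o(Q_k)$. So Proposition~\ref{prop:poisson} applies, and we substitute $\pi_k\sim\kappa_ke^{-\theta k}$. \qed

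\section{The double-exponential case: V}

\subsection{Asymptotics of the probabilities $\pi_k$}

For $k>L$, a rising clause holds at level $k$ at the root of any $k$-minimal tree. So rising clauses exist. A rising clause with $r$ variables has root at least $(r/\nu)^{1/L}$, so the minimum that defines $\beta$ is attained.

Let $\Gamma_k(x)$ be the expectation of $x^{|T|}$ on the event that a rising clause holds at level $k$ at the root, and let $\rho_k=\Gamma_k(1)$. Then $M_k\preceq\Gamma_k\preceq U_k$. For every fixed $r_0$,
\begin{equation}\label{eq:rising}
\Gamma_k\preceq\sum_{(a_1,\dots,a_r)}x\Phi^{(r)}(Y)\prod_{i=1}^rU_{k-a_i}+x\Phi^{(r_0)}(Y)U_{k-L}^{r_0},
\end{equation}
where the sum runs over the finitely many shift vectors of rising clauses with $r<r_0$ variables.

\begin{lemma}\label{lem:reduce}
For large $k$, we have $q_k^\nu\le C\rho_k$. If $\nu=1$, then also $\|U_k\|\le C(\|\Gamma_k\|+\rho_k)$.
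\end{lemma}

\begin{proof}
If $\nu=2$, then $q_k=Q_k$ for $k>L$, and $Q_k^2\asymp\pi_k\le\rho_k$. Let $\nu=1$. A clause either has one variable, or is rising, or has several variables and a nonpositive shift. Hence, for $j>L$,
\[
U_j\preceq\sum_{a\le0}m_a(x)U_{j-a}+\Gamma_j+x\Phi''(Y)U_{j-L}U_j .
\]
Fix a large $k_0$, and let $\Psi=\sum_{j\ge k}2^{j-k}U_j$ for $k\ge k_0$. We use $\Gamma_j\preceq\Gamma_k$ for $k\le j<k+L$, and $\Gamma_j\preceq x\Phi''(Y)U_{j-L}^2$ for $j\ge k+L$. Summation gives $\Psi\preceq A\Psi+2^L\Gamma_k$, where
\[
A=\sum_{a\le0}2^am_a(x)+(1+2^L)x\Phi''(Y)U_{k_0-L}.
\]
Since $m_0<1$, we have $A(1)<1$ for large $k_0$. Thus $U_k\preceq\Psi\preceq2^L\Gamma_k/(1-A)$, and both claims follow.
\end{proof}

\begin{proposition}\label{prop:growth}
For large $k$, each of $\log(1/\pi_k)$, $\log(1/q_k)$ and $\log(1/Q_k)$ is of order $\beta^k$.
\end{proposition}

\begin{proof}
In view of \eqref{eq:piQ} and $\pi_k\le q_k\le Q_k$, it suffices to bound $q_k$ from above and $\pi_k$ from below.

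Put $u_k=\log(1/q_k)$ and choose $r_0\ge\max(\nu\beta^L,\nu+1)$. By Lemma~\ref{lem:reduce} and \eqref{eq:rising}, $\nu u_k$ is at least the minimum of $r_0u_{k-L}$ and the sums $\sum_iu_{k-a_i}$, minus a constant $C_1$. Each of these sums has at least $\nu+1$ terms, and $\sum_i\beta^{-a_i}\ge\nu$. So if $u_j\ge c\beta^j+C_1$ holds for $k-L\le j<k$, then it holds for $j=k$. As $u_j\to\infty$, the induction can be started with a small $c$.

For the other direction, let $t_k=\pi_k$ if $\nu=1$ and $t_k=Q_k$ if $\nu=2$. Then $\pi_k\asymp t_k^\nu$. For $a\ge1$ and large $k$,
\[
\P\bigl(X(T)<k,\ \varphi(T)\ge k-a\bigr)\ge t_{k-a}-t_k .
\]
For $\nu=2$ this is an equality. For $\nu=1$ it holds because a $(k-a)$-minimal tree either has $X<k$ or is $k$-minimal. Take a rising clause, attach such trees in the positions of its variables, and attach leaves elsewhere. This gives
\begin{equation}\label{eq:build}
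t_k^\nu\ge c\prod_{i\in I}(t_{k-a_i}-t_k).
\end{equation}
So either $t_k\ge t_{k-1}/2$, or $t_k^\nu\ge e^{-C_2}\prod_it_{k-a_i}$ for a constant $C_2>0$. Use a clause with $\sum_i\beta^{-a_i}=\nu$. In both alternatives, the bound $\log(1/t_j)\le C\beta^j-C_2$ passes from $k-L\le j<k$ to $j=k$, provided $C$ is large.
\end{proof}

\begin{lemma}\label{lem:small}
We have $\|M_k\|=o(Q_k)$ and $\pi_{k+L}=o(\pi_k)$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:growth}, we can fix $r_0$ with $q_{k-L}^{r_0-1}=o(q_k)$. Since $\|U_j\|\le\|Y\|$, the last term of \eqref{eq:rising} then has norm $o(q_k)$.

Let $\nu=1$. If a rising clause holds at level $k$ but the tree is not $k$-minimal, then one branch has $X\ge k$ and another has root value at least $k-L$. So $\rho_k\le\pi_k+\sigma^2Q_kq_{k-L}$. Lemma~\ref{lem:reduce} and Proposition~\ref{prop:growth} give
\begin{equation}\label{eq:qQ}
q_k\le CQ_k(Q_k+q_{k-L})\le CQ_k\exp(-c\beta^k).
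\end{equation}
Let $K_k=1+\max_{1\le j\le k}\|U_j\|/q_j$. For each shift vector in \eqref{eq:rising}, we have $\prod_iq_{k-a_i}\le Cq_k$, because the clause forces $\varphi(T)\ge k$. By \eqref{eq:product}, it follows that $\|\Gamma_k\|\le CK_{k-1}q_k$. Lemma~\ref{lem:reduce} then gives $K_k\le CK_{k-1}$. So $\|M_k\|\le\|U_k\|\le C^kq_k$, which is $o(Q_k)$ by \eqref{eq:qQ}.

Let $\nu=2$. By \eqref{eq:product} and \eqref{eq:rising}, it suffices to show that
\[
\Pi_k:=\prod_{i'\in I\setminus\{i\}}q_{k-a_{i'}}=o(q_k)
\]
for every rising clause and every $i\in I$. Suppose instead that $\Pi_k\ge cq_k$ along a subsequence. The product has at least two factors, all tending to $0$. So $q_{k-a_{i'}}/q_k\to\infty$ along this subsequence for each $i'\ne i$. Let $j=k-la_i$ for a fixed $l\ge0$, and suppose that $q_j=O(q_k)$. Then $q_{j-a_{i'}}-q_j\ge q_{k-a_{i'}}/2$ eventually, and \eqref{eq:build} gives
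\[
q_j^2\ge c(q_{j-a_i}-q_j)\Pi_k\ge c(q_{j-a_i}-q_j)q_k .
\]
Hence $q_{j-a_i}=O(q_k)$ as well. By induction on $l$, we get $q_{k-L}=O(q_k)$. This contradicts $q_{k-a_{i'}}/q_k\to\infty$.

Finally, $\pi_{k+L}\le\rho_{k+L}\le Cq_k^{\nu+1}$. This is $o(Q_k^2)$, by \eqref{eq:qQ} if $\nu=1$ and trivially if $\nu=2$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:double} and Corollary~\ref{cor:mean}}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
The first two assertions follow from Propositions~\ref{prop:growth} and~\ref{prop:poisson} and Lemma~\ref{lem:small}. Let $h_n$ be the largest $k$ with $n\sqrt{\pi_k\pi_{k+L}}\ge1$. Then $h_n=\log_\beta\log n+O(1)$. Since $\pi_{k+L}=o(\pi_k)$, we have $n\pi_{h_n}\to\infty$ and $n\pi_{h_n+L+1}\to0$. So $h_n\le X_n\le h_n+L$ with high probability.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mean}]
We always have $X_n\ge-L$. In cases I and II, Proposition~\ref{prop:scaling} gives $\P(X_n\ge yn^{1/(2\gamma)})\le Cy^{-3\gamma}$, and hence uniform integrability.

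In the other cases, put $z_k=Q_k\sqrt n$. Lemma~\ref{lem:lower} and Propositions~\ref{prop:poisson} and~\ref{prop:scaling} give $\P(X_n<k)\le Cz_k^{-1/2}$ and $\P(X_n\ge k)\le Cz_k$. The approximations $F_{n,k}$ satisfy the corresponding bounds. There is a fixed $\ell$ such that $Q_{k+\ell}\le Q_k/2$ for all $k\ge1$. So the terms of $\sum_{k\ge1}|\P(X_n\ge k)-F_{n,k}|$ with $z_k\notin[1/K,K]$ contribute $O(K^{-1/2})$. There are $O(\log K)$ other terms, and they tend to $0$ uniformly. Since $\P(X_n<0)\to0$, the claim follows on letting $n\to\infty$ and then $K\to\infty$.
\end{proof}

\end{document}
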